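\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}

\title{Groups with few cospectral Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two graphs are cospectral if their adjacency matrices have the same eigenvalues with the same multiplicities. A finite group is called Cay-DS if any two cospectral Cayley graphs over it are isomorphic. Babai showed that dihedral groups of order $2p$, with $p$ a large prime, have many non-isomorphic cospectral Cayley graphs. Further families were found later, and Abdollahi, Janbaz and Jazaeri began the classification of Cay-DS groups. We prove that every group of sufficiently large order $n$, other than a cyclic group of order $p$, $p^2$ or $pq$ with $p,q$ prime, has at least $n^{\gamma}$ connected Cayley graphs which are pairwise cospectral and non-isomorphic. Here $\gamma>0$ is an absolute constant, and the bound is best possible apart from the value of $\gamma$. In particular, only finitely many non-cyclic groups are Cay-DS.
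\end{abstract}
\maketitle

\section{\bf Introduction}
Let $S$ be an inverse closed set of non-identity elements of a finite group $G$. The Cayley graph $Cay(G,S)$ has the elements of $G$ as vertices, with $g$ joined to $h$ when $g^{-1}h\in S$. Graphs whose adjacency matrices have the same characteristic polynomial are called cospectral. We write $c(G)$ for the largest number of Cayley graphs over $G$ which are pairwise cospectral and pairwise non-isomorphic, and we call $G$ a Cay-DS group if $c(G)=1$.

Groups of prime order are Cay-DS \cite{Dj}. In the other direction, Babai \cite{B79} proved that $c(D_{2p})\geq k$ for every prime $p>64k$. Non-isomorphic cospectral Cayley graphs were found over $C_{20}$ by Godsil, Holton and McKay \cite{GHM}, over cyclic groups of order $2^rp$ by Brown \cite{Br}, and over certain groups $PSL_d(q)$ by Lubotzky, Samuels and Vishne \cite{LSV}. Abdollahi, Janbaz and Jazaeri \cite{AJJ} took up the problem of which groups are Cay-DS. They excluded several infinite families of solvable groups, among them $D_{2p}$ for all primes $p\geq 13$. They also showed that a group all of whose Cayley graphs are determined by their spectra among all graphs is solvable and has cyclic Sylow $p$-subgroups for $p\geq5$.

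In this paper we extend Babai's theorem to all non-cyclic groups.

\begin{thm}\label{main}
There are absolute constants $\gamma>0$ and $n_0$ with the following property. Let $G$ be a group of order $n>n_0$ which is not cyclic of order $p$, $p^2$ or $pq$ for primes $p,q$. Then at least $n^{\gamma}$ connected Cayley graphs over $G$ are pairwise cospectral and pairwise non-isomorphic.
\end{thm}

No bound growing faster than every power of $n$ is possible (Proposition \ref{upper}). For the classification problem, Theorem \ref{main} has the following immediate consequence.

\begin{thm}\label{DS}
For each positive integer $k$, all but finitely many groups $G$ with $c(G)\leq k$ are cyclic of order $p$, $p^2$ or $pq$. In particular, there are only finitely many non-cyclic Cay-DS groups.
\end{thm}

The last statement remains true, a fortiori, if a Cayley graph is compared with the Cayley graphs over all groups, or with all graphs. We do not list the finitely many exceptions, and we do not treat the cyclic groups of order $p^2$ or $pq$.

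We denote by $C_n$ the cyclic group of order $n$, by $D_{2n}$ the dihedral group of order $2n$, by $\Phi(G)$ the Frattini subgroup of $G$ and by $\varphi$ Euler's function. A section of $G$ is a quotient of a subgroup of $G$. A subset $S\subseteq G$ is identified with the sum of its elements in $\mathbb{C}G$, so the adjacency operator of $Cay(G,S)$ is right multiplication by $S$. The coefficient of $x\in G$ in $f\in\mathbb{C}G$ is $f(x)$. All constants implied by $O(\cdot)$ are absolute.

\section{\bf Preliminaries}
We first record two elementary facts, and then bound $c(G)$ from below for three families of groups. The argument for subgroups in the next lemma is the one used for integral Cayley graphs in \cite[Lemma 2.2]{AJ}.

\begin{lem}\label{section}
If $H$ is a section of $G$, then $c(H)\leq c(G)$.
\end{lem}
\begin{proof}
If $H\leq G$ and $S\subseteq H$, then $Cay(G,S)$ consists of $|G:H|$ copies of $Cay(H,S)$. Taking a fixed number of copies preserves cospectrality and non-isomorphism.

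Let $H=G/N$ and let $S'$ be the preimage of $S\subseteq H$. Then $Cay(G,S')$ arises from $Cay(H,S)$ by replacing each vertex with $|N|$ non-adjacent vertices having the same neighbours. This multiplies the eigenvalues by $|N|$ and appends zeros. The original graph is recovered by dividing by $|N|$ the size of each class of vertices with equal neighbourhoods.
\end{proof}

\begin{prop}\label{upper}
If $p$ is an odd prime and $G=C_p\times C_2^2$, then $c(G)\leq |G|^8$.
\end{prop}
\begin{proof}
The eigenvalues of $Cay(G,S)$ are the sums $\chi(S)$, where $\chi$ runs over the linear characters, and the map $\chi\mapsto\chi(S)$ determines $S$. The characters form eight Galois orbits, and the map is determined by its value at one character of each orbit. Given the spectrum, there are at most $|G|$ choices for each of these values.
\end{proof}

\begin{lem}\label{cyclic}
Let $1\neq L\leq H<G$, where $H$ is cyclic, $L$ is normal in $G$, $G/L$ is cyclic and $|G:H|$ is prime. If $n=|H:L|$, then $c(G)\geq \varphi(n)/2-1$.
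\end{lem}
\begin{proof}
We may assume $n\geq5$. Let bars denote images modulo $L$, and put $\ell=|L|$, $H=\langle h\rangle$, $t=\lfloor (n-1)/2\rfloor$ and
$$I=\{h^i : 0<|i|\leq t\}.$$
The set $I$ maps bijectively onto the set $\bar I$ of elements of $\bar H$ of order greater than $2$. Thus every automorphism of $\bar G$ preserves $\bar I$.

If $|G:H|=2$, choose $g\in\bar G\setminus\bar H$ with $g^2=\bar h$ and put $Q=\{g,g^{-1}\}$. Otherwise choose any $g\in\bar G\setminus\bar H$ and put $Q=\{g^{\pm1},(g\bar h)^{\pm1}\}$. In both cases $Q$ is disjoint from $\bar H$, and the part of $Q^2$ supported on $\bar H$ is $\alpha+\beta(\bar h+\bar h^{-1})$ for some positive integers $\alpha,\beta$.

Let $1\leq j\leq n/2-1$ with $\gcd(j,n)=1$. There are at least $\varphi(n)/2-1$ such integers. Choose $\sigma_j\in\Aut(\bar G)$ with $\sigma_j(\bar h)=\bar h^j$, let $Q_j\subseteq G$ be the preimage of $\sigma_j(Q)$, and put $S_j=I\cup Q_j$.

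Consider the central idempotent $e=L/\ell$ of $\mathbb{C}G$. Since $Q_j(1-e)=0$, the element $S_j$ acts on $\mathbb{C}G(1-e)$ as $I$ does. On $\mathbb{C}Ge\cong\mathbb{C}\bar G$ it acts as $\sigma_j(\bar I+\ell Q)$. Hence the graphs $Cay(G,S_j)$ are cospectral.

The number $S_j^2(x)$ counts the common neighbours of $1$ and $x$, so
$$\tau_j=\sum_{x\in G}S_j^2(x)^3$$
is an isomorphism invariant. For $x\notin H$, the number $S_j^2(x)$ is the coefficient of $\bar x$ in $\sigma_j(2\bar IQ+\ell Q^2)$. The total contribution of these $x$ to $\tau_j$ is therefore independent of $j$.

Put $f=I^2$. For $x\in H$, the number $S_j^2(x)$ equals $f(x)+\ell\alpha$ on $L$, equals $f(x)+\ell\beta$ on $h^jL\cup h^{-j}L$, and equals $f(x)$ elsewhere. Thus
$$\tau_j=\tau+6\ell\beta\sum_{x\in h^jL}f(x)^2+6\ell^2\beta^2\sum_{x\in h^jL}f(x),$$
with $\tau$ independent of $j$. As $2t<n$, the function $f$ vanishes on $h^jL$ outside the two distinct elements $h^j$ and $h^{j-n}$. Counting the ways of writing $j$ and $j-n$ as a sum of two non-zero integers in $[-t,t]$ gives
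$$f(h^j)=2t-1-j,\qquad f(h^{j-n})=2t+1-n+j.$$
The sum of these two numbers is $4t-n$, and their difference is $n-2-2j\geq0$. So $\tau_j$ is strictly decreasing in $j$, and the graphs are pairwise non-isomorphic.
\end{proof}

The next construction reflects summands of a direct sum of sets, which is the usual way of producing homometric sets (see \cite{RS}). The Sylow argument in its proof is the standard one for the Cayley isomorphism problem \cite{B77}.

\begin{lem}\label{frob}
There is a constant $p_0$ such that $c(G)\geq p^{1/7}$ whenever $G$ is non-abelian of order $pq$, where $p>q$ are primes and $p>p_0$.
\end{lem}
\begin{proof}
Write $G=\F_p\times\Z_q$ with $(y,i)(y',i')=(y+a^iy',i+i')$. Here we are free to take for $a$ any element of order $q$ in $\F_p^{*}$. Put $x=(0,1)$, and for $B\subseteq\F_p$ put $[B]=\sum_{b\in B}(b,0)$. For $D\subseteq\F_p$ let $X_D$ be the Cayley graph whose connection set consists of the elements $(d,1)$, $d\in D$, and their inverses. Its edges join $(y,i)$ to $(y+a^id,i+1)$. We call the sets $\F_p\times\{i\}$ layers, and we call a sum of subsets of $\F_p$ direct if each of its elements has only one representation.

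Let $C=\{0,1,3\}$. Put $E=C$ if $q=2$, and $E=C-aC$ if $q$ is odd. In the latter case the sum is direct unless $a=u/v$ with $u,v\in\{\pm1,\pm2,\pm3\}$. This forbids at most twelve values of $a$ other than $\pm1$, so a suitable $a$ exists if $q\geq17$. If $3\leq q\leq13$, a forbidden value makes $p$ divide a non-zero integer $u^q-v^q$ of bounded size, which is impossible for large $p$. So we may assume that the sum is direct.

Put $j=5$ if $q=3$, and $j=3$ otherwise. Let $k=\lfloor\log_{81}(p/2)\rfloor$. Choose $t_1,\dots,t_k\in\F_p^*$ such that
\begin{enumerate}
\item the sum $t_1E+\dots+t_kE$ is direct,
\item $\sum_i\delta_it_i^j\neq0$ for every non-zero $\delta\in\{0,1,-1\}^k$,
\item $\sum_it_i^2\neq0$.
\end{enumerate}
They can be chosen one at a time, because at most $81^i+5\cdot3^{i-1}+2<p$ values are forbidden for $t_i$. For $\varepsilon\in\{1,-1\}^k$ put
$$D_\varepsilon=\varepsilon_1t_1E+\dots+\varepsilon_kt_kE,\qquad B_\varepsilon=\varepsilon_1t_1C+\dots+\varepsilon_kt_kC.$$
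Directness depends only on the sets of differences of the summands, so these sums are direct. Also $|D_\varepsilon|\leq9^k<p$.

\smallskip
\emph{The graphs $X_{D_\varepsilon}$ are cospectral.} The product $[B_\varepsilon][-B_\varepsilon]=\prod_i[t_iC][-t_iC]$ does not depend on $\varepsilon$. If $q=2$, this product is the square of the connection set, and the claim follows because the graphs are bipartite. If $q$ is odd, then $D_\varepsilon=B_\varepsilon-aB_\varepsilon$, so the connection set is $[B_\varepsilon](x+x^{-1})[-B_\varepsilon]$. In the regular representation this element has the same characteristic polynomial as $(x+x^{-1})[-B_\varepsilon][B_\varepsilon]$.

\smallskip
\emph{If $D,D'$ are non-empty proper subsets of $\F_p$ and $X_D\cong X_{D'}$, then $D'=uD+v$ for some $u\neq0$ and $v$.} Let $P$ be the group of translations $(y,i)\mapsto(y+s,i)$, and let $\Pi$ be a Sylow $p$-subgroup of $\Aut(X_D)$ containing $P$. Since $pq<p^2$, the orbits of $\Pi$ are the layers, and $\Pi$ acts on each layer by translations. The neighbours of a vertex in the next layer form a non-empty proper subset of that layer. So an element of $\Pi$ fixing one layer pointwise also fixes the next pointwise. Hence $\Pi=P$, and the same holds for $X_{D'}$.

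By Sylow's theorem some isomorphism $X_D\to X_{D'}$ normalizes $P$. It has the form $(y,i)\mapsto(u_0y+v_i,\pi(i))$, with $\pi(1)=\pi(0)\pm1$. Considering the neighbours of $(0,0)$ in layer $1$, we get $u_0D+v_1-v_0=\pm a^sD'$ for some $s$, as required.

\smallskip
\emph{Counting the isomorphism classes.} For $D\subseteq\F_p$ with $0<|D|<p$, define elements of $\F_p$ by
$$\mu=|D|^{-1}\sum_{d\in D}d,\qquad m_s=|D|^{-1}\sum_{d\in D}(d-\mu)^s.$$
The cumulants $\kappa_2=m_2$, $\kappa_3=m_3$ and $\kappa_5=m_5-10m_2m_3$ are additive on direct sums, and $\kappa_s(uD+v)=u^s\kappa_s(D)$. We have
$$\kappa_2(C)=14/9,\qquad\kappa_3(C)=20/27,\qquad\kappa_5(C)=-700/81,$$
and these are non-zero for $p>7$. For odd $q$ we have $\kappa_2(E)=(1+a^2)\kappa_2(C)$ and $\kappa_j(E)=(1-a^j)\kappa_j(C)$. So $\kappa_2(E)$ and $\kappa_j(E)$ are non-zero for every $q$.

Suppose $D_{\varepsilon'}=uD_\varepsilon+v$. Both $D_\varepsilon$ and $D_{\varepsilon'}$ have $\kappa_2=\kappa_2(E)\sum t_i^2\neq0$, so $u=\pm1$. Comparing $\kappa_j$ gives $\sum\varepsilon_i't_i^j=\pm\sum\varepsilon_it_i^j$, whence $\varepsilon'=\pm\varepsilon$ by (2). Therefore $c(G)\geq2^{k-1}$. This exceeds $p^{1/7}$ for large $p$, since $2^7>81$.
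\end{proof}

The connection sets in the third construction are of partial spread type; compare \cite{LM}. We bound their automorphism groups by Babai's method of distinguishing sets \cite{B80}.

\begin{lem}\label{square}
There is a constant $m_0$ with the following property. Let $R$ be a finite field or a ring $\Z/p^s\Z$, of order $m>m_0$, and let $G$ be the additive group of $R\times R$. Then $c(G)\geq2^{m/3}$.
\end{lem}
\begin{proof}
Let $U$ be the group of units of $R$, let $\mathfrak m$ be the maximal ideal, and let $\mathfrak n$ be the annihilator of $\mathfrak m$. Put $q=|R/\mathfrak m|=|\mathfrak n|$ and $h=\lfloor q/2\rfloor$. Fix an additive character $\psi$ of $R$ such that every additive character has the form $z\mapsto\psi(\alpha z)$. Subtracting the sum over $\mathfrak m$ from the sum over $R$, we obtain
$$\rho(z):=\sum_{u\in U}\psi(uz)=m\,\mathbf 1_{\{0\}}(z)-\frac mq\,\mathbf 1_{\mathfrak n}(z).$$

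Let $T\subseteq R$ contain exactly $h$ elements of each coset of $\mathfrak n$. There are $\binom qh^{m/q}\geq2^{m/2}$ such sets, and they give distinct connection sets
$$S_T=\{(u,tu):u\in U,\ t\in T\}.$$
The character $\chi_{\alpha,\beta}(x,y)=\psi(\alpha x+\beta y)$ gives the eigenvalue
$$\lambda_{\alpha,\beta}=\sum_{t\in T}\rho(\alpha+\beta t).$$
If $\beta\in\mathfrak m$, then $\beta t$ depends only on $t+\mathfrak n$, so $\lambda_{\alpha,\beta}$ is independent of $T$. If $\beta\in U$, then
\begin{equation}\label{eig}
\lambda_{\alpha,\beta}=m\,\mathbf 1_T(-\alpha/\beta)-mh/q.
\end{equation}
As $|T|$ is fixed, the graphs $X_T=Cay(G,S_T)$ are cospectral.

Since $1/3\leq h/q\leq1/2$, the eigenvalues in \eqref{eig} have absolute value at least $m/3$. Let $0\neq z=(z_1,z_2)\in G$. Then
$$\sum_{\alpha\in R,\,\beta\in U}\chi_{\alpha,\beta}(z)=m\,\mathbf 1_{\{0\}}(z_1)\rho(z_2)\leq0,$$
so Parseval's identity gives
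$$|S_T\mathbin{\triangle}(S_T+z)|\geq\frac19\sum_{\alpha\in R,\,\beta\in U}|1-\chi_{\alpha,\beta}(z)|^2\geq\frac{2m|U|}9\geq\frac{m^2}9.$$
Thus a uniformly random vertex is adjacent to exactly one of two given vertices with probability at least $1/9$. Put $b=\lceil36\ln m\rceil$. Since $\binom{m^2}{2}(8/9)^b<1$, there is a set of at most $b$ vertices in which all vertices have different neighbourhoods. An automorphism is determined by its restriction to this set, so $|\Aut(X_T)|\leq m^{2b}$.

Fix $T$ and a vertex $v$ of $X_T$. If $X_{T'}\cong X_T$, choose an isomorphism taking $0$ to $v$. It carries the translations of $X_{T'}$ to a homomorphism $\iota:G\to\Aut(X_T)$, and $S_{T'}$ is the set of $g$ for which $\iota(g)v$ is adjacent to $v$. The group $G$ has at most $2\log_2m$ generators, so there are at most $m^{4b\log_2m}=2^{O(\log^3m)}$ choices for $\iota$, and hence for $T'$. Therefore $c(G)\geq2^{m/2-O(\log^3m)}$.
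\end{proof}

We shall also need the following known results. Parts (1)--(4) are in \cite[Chapters III and IV]{H}. Parts (5) and (6) rest on the classification of finite simple groups; see \cite{AG} and \cite{KLST}.

\begin{prop}\label{facts}
\begin{enumerate}
\item If a Sylow $p$-subgroup $P$ of $G$ satisfies $N_G(P)=C_G(P)$, then $G$ has a normal $p$-complement.
\item An automorphism of an $r$-group $Q$ which has order prime to $r$ and is trivial on $Q/\Phi(Q)$ is trivial.
\item A maximal abelian normal subgroup of a $p$-group is its own centralizer.
\item If $Y$ is solvable with Fitting subgroup $F$, then $F/\Phi(Y)$ is a direct product of elementary abelian groups, and $Y/F$ acts faithfully on it.
\item Every finite simple group is generated by two elements.
\item With finitely many exceptions, a non-abelian finite simple group $T$ is alternating or has a Sylow subgroup of order greater than $|T|^{1/3}$.
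\end{enumerate}
\end{prop}

\section{\bf Proof of the main Theorem}
\noindent{\bf Proof of Theorem \ref{main}.}
Let $G$ be a non-trivial group which is not cyclic of order $p$, $p^2$ or $pq$, and put $M=\max\{c(G),2\}$. We shall prove that $|G|\leq M^{O(1)}$. Lemma \ref{section} is used throughout.

Put $w=\max\{3,m_0\}\log_2M$. By Lemma \ref{square},
\begin{equation}\label{rank}
\text{if $C_r^{2s}$ or $C_{r^s}\times C_{r^s}$ is a section of $G$, with $r$ prime, then $r^s\leq w$.}
\end{equation}
A non-cyclic $r$-group has $C_r^2$ as a quotient. So the Sylow $r$-subgroups of $G$ are cyclic for $r>w$.

\smallskip
\emph{Step 1. The largest prime divisor $p$ of $|G|$ is at most $M^{O(1)}$.}

Suppose that $p>\max\{p_0,M^7,w^3,2M+3\}$, and let $P$ be a Sylow $p$-subgroup. Then $P$ is cyclic. Let $P_0$ be its subgroup of order $p$.

If $N_G(P)\neq C_G(P)$, then for some prime $q\neq p$ there is a $q$-element $y$ inducing an automorphism of order $q$ on $P$. This automorphism is non-trivial on $P_0$. So $P_0\langle y\rangle/\langle y^q\rangle$ is non-abelian of order $pq$, contrary to Lemma \ref{frob}. Hence $G$ has a normal $p$-complement $K$, by Proposition \ref{facts}(1).

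Let $r$ be a prime divisor of $|K|$. The number of Sylow $r$-subgroups of $K$ is prime to $p$, so $P$ normalizes one of them, say $Q$. Write $Q/\Phi(Q)\cong C_r^d$. If $P$ acts non-trivially on this quotient, then $p$ divides $|GL_d(r)|$, so $p<r^d$. As $r<p$, this forces $d\geq2$. Then
$$r^{\lfloor d/2\rfloor}\geq r^{d/3}>p^{1/3}>w,$$
contrary to \eqref{rank}. Thus $P$ centralizes $Q$ by Proposition \ref{facts}(2). This holds for every $r$, so $G=P\times K$.

Suppose $|K|$ is composite. Then $K$ has a subgroup $K_0$ of order $\ell r$, with $\ell,r$ prime, containing a normal subgroup $L$ of order $\ell$. Indeed, if $|K|$ is not square-free we take a subgroup of order $\ell^2$. If it is square-free, then $K$ is solvable and we take a Hall subgroup of order $\ell r$ with $\ell>r$. Lemma \ref{cyclic}, applied to $L<P_0\times L<P_0\times K_0$, gives $c(G)\geq(p-3)/2>M$, a contradiction.

So $|K|$ is $1$ or a prime, and $G$ is cyclic. By hypothesis $|G|$ then has at least three prime factors, counted with multiplicity. Let $\ell$ and $r$ be the two smallest. Apply Lemma \ref{cyclic} with $|L|=\ell$ and $|G:H|=r$. Here $p$ divides $|H:L|$, so again $c(G)\geq(p-3)/2>M$. This completes Step 1.

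\smallskip
\emph{Step 2. Every cyclic section of $G$ has order at most $M^{O(1)}$.}

Let $m$ be its order. If $m$ has at most two prime factors, counted with multiplicity, use Step 1. Otherwise let $\ell,r$ be the two smallest and put $n=m/(\ell r)\geq m^{1/3}$. By Lemma \ref{cyclic},
$$\sqrt{n/2}\leq\varphi(n)\leq2M+2.$$

\smallskip
\emph{Step 3. Every nilpotent section of $G$ has order at most $M^{O(1)}$.}

For a prime $r$, let $d_r$ be the largest $d$ such that $C_r^d$ is a section of $G$. By \eqref{rank}, we have $d_r\leq1$ for $r>w$ and $d_r\leq3\ln w/\ln r$ for $r\leq w$. Chebyshev's bound for the number of primes gives $\sum_{r\leq w}(\ln r)^{-2}=O(w/\ln^3w)$, the sum being over primes. Hence
\begin{equation}\label{W}
W:=\prod_{r\leq w}w^{d_r^2}\leq e^{O(w)}=M^{O(1)}.
\end{equation}

Let $Q$ be a non-trivial section which is an $r$-group, with $r\leq w$, and let $A$ be a maximal abelian normal subgroup of $Q$. Write $A\cong C_{e_1}\times\dots\times C_{e_d}$ with $e_1\geq\dots\geq e_d>1$. Then $d\leq d_r$, and $e_i\leq w$ for $i\geq2$ by \eqref{rank}. The number of endomorphisms of $A$ is
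$$\prod_{i,j}\min\{e_i,e_j\}\leq e_1w^{d^2-1}.$$
By Proposition \ref{facts}(3),
$$|Q|\leq|A|\,|\Aut(A)|\leq\exp(Q)^2w^{2d_r^2},$$
where $\exp(Q)$ is the exponent of $Q$. For $r>w$, a section $Q$ which is an $r$-group is cyclic, so $|Q|=\exp(Q)$.

A nilpotent section $N$ therefore satisfies $|N|\leq\exp(N)^2W^2$. Since $N$ has an element of order $\exp(N)$, Step 2 and \eqref{W} finish Step 3.

\smallskip
\emph{Step 4. We have $|G|\leq M^{O(1)}$.}

Let $Y$ be the largest solvable normal subgroup of $G$ and let $F$ be its Fitting subgroup. By Proposition \ref{facts}(4), $Y/F$ embeds in the product of the groups $GL_{d_r}(r)$ over the primes $r$ dividing $|F|$. The primes $r>w$ contribute at most $|F|$ to the order of this product, and the others contribute at most $W$. So $|Y|\leq|F|^2W\leq M^{O(1)}$.

If $Y=G$, Step 4 is complete. Otherwise the socle of $G/Y$ is a product $T_1\times\dots\times T_k$ of non-abelian simple groups, and $G/Y$ embeds in its automorphism group. Proposition \ref{facts}(5) gives $|\Aut(T_i)|\leq|T_i|^2$, so
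$$|G:Y|\leq k!\prod_{i=1}^k|T_i|^2.$$
Each $T_i$ has even order, so $k\leq d_2$ and $k!\leq W$. We divide the factors into three classes according to Proposition \ref{facts}(6).
\begin{enumerate}
\item The exceptional factors have bounded order. Their product has order at most $2^{O(d_2)}\leq W^{O(1)}$.
\item An alternating factor $A_m$ contains $C_3^{\lfloor m/3\rfloor}$, and $m\leq5\lfloor m/3\rfloor$. So the degrees of the alternating factors add up to at most $5d_3$, and their product has order at most $(5d_3)!\leq W^{O(1)}$.
\item In each remaining factor $T_i$ choose a Sylow subgroup of order greater than $|T_i|^{1/3}$. The direct product of these subgroups is a nilpotent section of $G$. By Step 3, the product of these factors has order at most $M^{O(1)}$.
\end{enumerate}
Together with \eqref{W}, this proves Step 4.

\smallskip
Thus $|G|\leq M^{\lambda}$ for an absolute constant $\lambda$. If $|G|>n_0:=2^{\lambda}$, then $M>2$, and so $c(G)=M\geq|G|^{1/\lambda}$.

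It remains to make the graphs connected. Cospectral regular graphs have the same number of components and have cospectral complements. If the graphs of our family are disconnected, we replace each by its complement, which is a connected Cayley graph over $G$. The theorem follows with $\gamma=1/\lambda$. \hfill$\Box$

\end{document}
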